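\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{When are extremal triangle-free graphs blow-ups?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a bipartite graph with a vertex of degree at least two. For all $n$ and all $r\ge3$, we show that every $K_r$-free graph on $n$ vertices with the most copies of $H$ is a blow-up of a graph whose order is bounded in terms of $H$ and $r$. In the triangle-free case, this gives a corrected form of a conjecture of Lidick\'y and Murphy.
For non-bipartite $H$, the setting of the pentagon problem of Erd\H{o}s, we show that no such theorem exists. The maximum density of $H$ in triangle-free graphs can be transcendental, and it is undecidable whether the balanced blow-ups of a given graph attain it.
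\end{abstract}

\section{Introduction}

Erd\H{o}s~\cite{Erdos} asked for the largest number of pentagons in a triangle-free graph, and he predicted that a blow-up of $C_5$ gives the answer. A {\em blow-up} of a graph $B$ has an independent set for each vertex of $B$ and a complete bipartite graph for each edge of $B$. It is {\em balanced} if the sizes of these sets differ by at most one. Grzesik~\cite{Grzesik} and Hatami, Hladk\'y, Kr\'al', Norin, and Razborov~\cite{HHKNR} confirmed the prediction asymptotically with flag algebras~\cite{Raz}, and the extremal graphs are now known for every order.

\begin{theorem}[Lidick\'y and Pfender~\cite{LP}]\label{prev}
For $n\ge 9$, a triangle-free graph on $n$ vertices has the largest possible number of pentagons if and only if it is a balanced blow-up of $C_5$.
\end{theorem}

We ask how much of this statement survives when the pentagon is replaced by another graph. Following Alon and Shikhelman~\cite{AS}, let $\ex(n,H,K_r)$ be the largest number of copies of $H$ in a $K_r$-free graph on $n$ vertices, and call the graphs attaining it {\em extremal}. See~\cite{GP} for a survey.

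Lidick\'y and Murphy~\cite{LM} conjectured that a blow-up of $K_{r-1}$ is extremal whenever $\chi(H)<r$. This is true for cliques by a theorem of Zykov~\cite{Zykov}, and for $r$ large in terms of $H$ by a theorem of Morrison, Nir, Norin, Rz\k{a}\.zewski, and Wesolek~\cite{MNNRW}. For $r=3$, it holds for bipartite graphs with large matchings, by work of Gy\H{o}ri, Pach, and Simonovits~\cite{GPS} and of Gorovoy, Grzesik, and Jaworska~\cite{GGJ}. However, the conjecture is false for $r=3$~\cite{GPS}, and Grzesik, Gy\H{o}ri, Salia, and Tompkins~\cite{GGST} disproved it for every $r$. They also described a tree for which neither blow-ups of $K_2$ nor blow-ups of $C_5$ are extremal among triangle-free graphs. To our knowledge, no general description of the extremal graphs was available, even asymptotically and even for trees.

Our first result gives such a description for bipartite $H$. Like Theorem~\ref{prev}, it is exact and concerns all extremal graphs.

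\begin{theorem}\label{main}
Let $r\ge3$, and let $H$ be a bipartite graph with a vertex of degree at least two. There is a constant $C$, computable from $H$ and $r$, such that for all $n$, every extremal graph for $\ex(n,H,K_r)$ is a blow-up of a graph on at most $C$ vertices.
\end{theorem}

If $H$ has maximum degree one, the asymptotic problem is solved by Tur\'an's theorem. So for every bipartite $H$, the limit of $\ex(n,H,K_r)/n^{v(H)}$ is found by maximizing finitely many explicit rational polynomials over a simplex. By Tarski's theorem~\cite{Tarski}, this limit is an algebraic number, and an algorithm finds it exactly. For $r=3$, this covers the whole range of the Lidick\'y--Murphy conjecture.

The pentagon lies outside this range, and Theorem~\ref{prev} might suggest that bipartiteness is not needed. We show that it cannot be dropped.

\begin{theorem}\label{trans}
There are a triangle-free graph $H$ and positive rational numbers $a,b$ such that, with $\pi=3.14159\ldots$,
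\[
\ex(n,H,K_3)=(a+b\pi+o(1))\,n^{v(H)}.
\]
\end{theorem}

For this $H$, the blow-ups of any fixed triangle-free graph miss the maximum by $\Omega(n^{v(H)})$. Moreover, a semidefinite program with rational data has an algebraic optimal value. Thus no flag algebra program of the kind used in~\cite{Grzesik,HHKNR}, whatever its size, gives the sharp bound. In fact, no algorithm settles all conjectures of the same form as that of Erd\H{o}s.

\begin{theorem}\label{undec}
No algorithm decides, given triangle-free graphs $H$ and $B$, whether the balanced blow-ups of $B$ on $n$ vertices contain $(1+o(1))\ex(n,H,K_3)$ copies of $H$.
\end{theorem}

Theorem~\ref{undec} is derived from the following result, where $t$ is the homomorphism density.

\begin{theorem}[Hatami and Norin~\cite{HN}]\label{HN}
No algorithm decides, given graphs $H_1,\dots,H_s$ and integers $a_1,\dots,a_s$, whether $\sum_j a_j\,t(H_j,G)\ge0$ holds for all graphs $G$.
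\end{theorem}

Transcendence and undecidability are also known for Tur\'an densities of finite families of hypergraphs; see Li and Liu~\cite{LL} and the references there. In these results the complexity is carried by signed coefficients or by the forbidden family. Here we count one graph, not necessarily induced, and forbid only the triangle. Our proofs borrow three known ideas: symmetrization from~\cite{Zykov}, the use of a rigid graph with many cloned vertices from~\cite{HHN,HN}, and recursive extremal constructions as in~\cite{Pikhurko}.

We leave two questions open. We do not know whether Theorem~\ref{main} extends to $3\le\chi(H)<r$, or whether the graph in Theorem~\ref{trans} can have chromatic number three.

We use the following language. A {\em weighted graph} $G$ has positive vertex weights $w$ with sum $1$, and an ordinary graph has uniform weights. We put
\[
t(H,G)=\sum_{\varphi}\prod_{u\in V(H)}w(\varphi(u)),
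\]
where $\varphi$ ranges over the homomorphisms from $H$ to $G$. Let $\lambda(H)$ be the supremum of $t(H,G)$ over finite weighted triangle-free graphs $G$. Taking blow-ups shows that
\[
\ex(n,H,K_3)=\left(\frac{\lambda(H)}{|\Aut(H)|}+o(1)\right)n^{v(H)}.
\]
An {\em embedding} is an injective homomorphism, and {\em twins} are vertices with equal neighborhoods. For vertex sets $X$ and $Y$, not necessarily disjoint, $e(X,Y)$ is the number of adjacent pairs in $X\times Y$.

\section{Proof of Theorem~\ref{main}}

Let $h=v(H)$. By increasing $C$, we may assume that $n$ is large, and then that $H$ has no isolated vertices. Let $f(G)$ be the number of embeddings of $H$ into $G$. In this section, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $H$ and $r$, and $n$ is large in terms of all other parameters. Every constant in the argument is computable.

The theorem rests on two local properties of extremal graphs.

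\begin{lemma}\label{local}
There is $c=c(H,r)>0$ such that every extremal graph on $n$ vertices has the following properties.
\begin{enumerate}[(i)]
\item If $xz$ is an edge, then $e(N(x),N(z))\ge cn^2$.
\item If $x$ and $y$ are neither adjacent nor twins, then $|N(x)\triangle N(y)|\ge cn$.
\end{enumerate}
\end{lemma}

We will repeatedly use a standard count, which follows from two applications of Jensen's inequality. If $e(X,Y)\ge\gamma n^2$ and $0\le a,b\le h$, then there are at least
\begin{equation}\label{eq:jensen}
\gamma^{h^2}n^{a+b}-O(n^{a+b-1})
\end{equation}
choices of distinct vertices $x_1,\dots,x_a\in X$ and $y_1,\dots,y_b\in Y$ such that all $x_iy_j$ are edges. We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be extremal, and let $\epsilon>0$ be small in terms of $H$ and $r$. Apply the regularity lemma~\cite{Sz}, and replace the dense regular pairs by complete bipartite graphs. This gives a $K_r$-free blow-up $G'$ on $V(G)$, with at most $M=M(\epsilon,r)$ classes, such that $|E(G)\setminus E(G')|\le\epsilon^2n^2$.

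Call a vertex {\em good} if it meets at most $\epsilon n$ edges of $E(G)\setminus E(G')$. All but $2\epsilon n$ vertices are good. Whenever two classes are joined by no edge of $G$ with two good ends, delete all edges of $G'$ between them. Now $|E(G)\setminus E(G')|\le3\epsilon n^2$, and each good vertex meets at most $3\epsilon n$ of these edges.

If $xz$ is an edge of both graphs with good ends, then Lemma~\ref{local}(i) gives
\[
e_{G'}(N_{G'}(x),N_{G'}(z))\ge cn^2-O(\epsilon n^2)\ge cn^2/2.
\]
As $G'$ is a blow-up, this holds for every edge $xz$ of $G'$. Fix an edge $uw$ of $H$. Map $u$ to $x$ and $w$ to $z$, the rest of the side of $u$ into $N_{G'}(z)$, and the rest of the side of $w$ into $N_{G'}(x)$. By~\eqref{eq:jensen}, we get $\Omega(n^{h-2})$ embeddings. Therefore
\[
f(G)\ge f(G')\ge f(G)-O(\epsilon n^h)+\Omega(n^{h-2})\,|E(G')\setminus E(G)|,
\]
so $G$ and $G'$ differ in only $O(\epsilon n^2)$ edges.

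Call a vertex $x$ {\em typical} if $|N_G(x)\triangle N_{G'}(x)|<cn/2$. The number of other vertices is $O(\epsilon n)$, which is less than $cn$. Call a set {\em narrow} if $|N_G(x)\triangle N_G(y)|<cn$ for all its members $x,y$. By Lemma~\ref{local}(ii), two members of a narrow set are twins or adjacent. Hence a narrow set meets at most $r-1$ twin classes of $G$.

The typical vertices in one class of $G'$ form a narrow set. So there is a union $U$ of at most $(r-1)M$ twin classes of $G$ which misses fewer than $cn$ vertices. Every neighborhood is a union of twin classes, and the vertices with a given neighborhood in $U$ again form a narrow set. Thus $G$ has at most $(r-1)2^{(r-1)M}$ twin classes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Let $G$ be extremal, and put $\mu=hf(G)/n$. Comparison with a balanced complete bipartite graph gives $\mu=\Omega(n^{h-1})$.

For $X\subseteq V(G)$, let $m(X)$ count the pairs $(u,\psi)$ where $u\in V(H)$ and $\psi$ is an embedding of $H-u$ into $G$ with $\psi(N_H(u))\subseteq X$. Then $m(\emptyset)=0$, adding a vertex to $X$ increases $m(X)$ by $O(n^{h-2})$, and
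\begin{equation}\label{eq:super}
m(X\cup Y)+m(X\cap Y)\ge m(X)+m(Y).
\end{equation}
A vertex $x$ is used by $m(N(x))-O(n^{h-2})$ embeddings of $H$, and these numbers have average $\mu$. Deleting one vertex and duplicating another keeps $G$ free of $K_r$, so it cannot increase $f$. Hence
\begin{equation}\label{eq:equal}
m(N(x))=\mu+O(n^{h-2})\quad\text{for all }x.
\end{equation}
In particular, $G$ has minimum degree at least $c_1n$ for some $c_1=c_1(H,r)>0$.

Suppose that $G[X]$ can be made $K_{r-1}$-free by deleting at most $\epsilon n^2$ edges, where $0<\epsilon<1$. We claim that
\begin{equation}\label{eq:new}
m(X)\le\mu+O(\sqrt\epsilon\,n^{h-1}).
\end{equation}
Delete these edges and any $s=\lceil\sqrt\epsilon\,n\rceil$ vertices. Then add $s$ independent vertices joined to what is left of $X$. The new graph is $K_r$-free. By~\eqref{eq:equal}, we lose at most $s\mu+O(\epsilon n^h)$ embeddings. We gain at least $s(m(X)-O(\sqrt\epsilon\,n^{h-1}))$ embeddings which use exactly one new vertex. Since $G$ is extremal, \eqref{eq:new} follows.

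To prove (i), choose $\eta>0$ small in terms of $H$ and $r$, and then $\epsilon>0$ small in terms of $\eta$. Suppose that $e(N(x),N(z))\le\epsilon n^2$ for an edge $xz$, and let $J=N(x)\cap N(z)$. Deleting the edges counted by $e(N(x),N(z))$ makes $N(x)\cup N(z)$ free of $K_{r-1}$. By~\eqref{eq:super}, \eqref{eq:equal} and~\eqref{eq:new},
\[
m(J)\ge\mu-O(\sqrt\epsilon\,n^{h-1}).
\]
Thus $|J|=\Omega(n)$. This is impossible for $r=3$, so let $r\ge4$.

Since $e(J,J)\le\epsilon n^2$, some $a\in J$ has $O(\epsilon n)$ neighbors in $J$. Then $A=N(a)\setminus J$ satisfies $m(A)\ge\mu/2$. If $e(A,A)\le\eta n^2$, then $G[J\cup A]$ can be made bipartite by deleting at most $2\eta n^2$ edges. As $m(J\cup A)\ge m(J)+m(A)$, this contradicts~\eqref{eq:new}.

So there is $b\in A$ such that $I=N(b)\cap A$ has at least $\eta n$ vertices. The set $I$ lies in the common neighborhood of the edge $ab$, so it is $K_{r-2}$-free. Hence deleting the edges inside $J$ makes $J\cup I$ free of $K_{r-1}$. We have $e(I,V(G))\ge c_1\eta n^2$, and~\eqref{eq:jensen} gives $m(I)\ge\frac12(c_1\eta)^{h^2}n^{h-1}$. Now $m(J\cup I)\ge m(J)+m(I)$ contradicts~\eqref{eq:new}, by the choice of $\epsilon$. This proves (i).

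For (ii), let $D=|N(x)\triangle N(y)|>0$. Obtain $G_x$ from $G$ by replacing $y$ with a twin of $x$, and define $G_y$ symmetrically. Both graphs are $K_r$-free. In the following difference, the embeddings which use at most one of $x$ and $y$ cancel, and we get
\begin{equation}\label{eq:second}
0\ge f(G_x)+f(G_y)-2f(G)=\sum_{(u,v)}\sum_\psi(X_u-Y_u)(X_v-Y_v).
\end{equation}
Here $(u,v)$ ranges over the ordered pairs of distinct non-adjacent vertices of $H$, and $\psi$ over the embeddings of $H-u-v$ into $G-x-y$. The numbers $X_u$ and $Y_u$ are the indicators of $\psi(N_H(u))\subseteq N(x)$ and of $\psi(N_H(u))\subseteq N(y)$.

If a term is negative, then the image of $\psi$ meets both $N(x)\setminus N(y)$ and $N(y)\setminus N(x)$. So there are $O(D^2n^{h-4})$ negative terms.

To find positive terms, fix a path $uwv$ in $H$, and let $z\in N(x)\setminus N(y)$. Map $w$ to $z$, the rest of its side into $N(x)$, and the other side of $H-u-v$ into $N(z)$. By (i) and~\eqref{eq:jensen}, this gives $\Omega(n^{h-3})$ embeddings $\psi$, and each has $X_u=X_v=1$ and $Y_u=Y_v=0$. The case $z\in N(y)\setminus N(x)$ is symmetric, so there are $\Omega(Dn^{h-3})$ positive terms. By~\eqref{eq:second}, $D=\Omega(n)$.
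\end{proof}

\section{Proof of Theorems~\ref{trans} and~\ref{undec}}

For the rest of the paper, fix
\[
N=8^{15},\qquad L=15(2N+2),\qquad \beta=2^{-L}.
\]
A {\em structure} consists of a finite or countable probability space $(\Omega,\omega)$, functions $u_1,\dots,u_d:\Omega\to[0,1]$, and a function $S:\Omega^2\to\{0,1\}$. It is {\em geometric} if $\Omega=\{0,1,2,\dots\}$ and $\omega(i)=(1-\beta)\beta^i$.

Let $\varphi^1,\dots,\varphi^k$ be independent random points of $\Omega$, where $k\ge1$. A {\em statistic} is a function of the structure of the form $P=\E\,p$, where $p$ is a rational polynomial in the numbers $u_a(\varphi^i)$ and $S(\varphi^i,\varphi^j)$. Sums and products of statistics are statistics. We write $\sup P$ for the supremum over all structures, and $\sup_{\rm geo}P$ for the supremum over geometric ones.

Both theorems follow from the next lemma.

\begin{lemma}\label{core}
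From a statistic $P$ one can compute triangle-free graphs $H$ and $B$ and a rational number $q>0$ such that
\[
\max\{0,{\textstyle\sup_{\rm geo}}P\}\le\frac{\lambda(H)-t(H,B)}{q}\le\max\{0,\sup P\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{undec}]
Take an instance of the problem in Theorem~\ref{HN}. After adding isolated vertices, all $H_j$ have vertex set $\{1,\dots,k\}$. Let
\[
P=-\E\Bigg[\prod_{i=1}^ku(\varphi^i)\sum_ja_j\prod_{il\in E(H_j)}S(\varphi^i,\varphi^l)S(\varphi^l,\varphi^i)\Bigg].
\]
If the given inequality holds for all graphs, then by approximation it holds for countable weighted graphs with loops, where a looped vertex is approximated by a clique. Using weights proportional to $u\omega$, we see that $P\le0$ on every structure.

Suppose that the inequality fails for a graph on $\{0,\dots,n-1\}$. Let $S$ be its adjacency function, and put $u(i)=\beta^{n-i}$ for $i<n$. Extend both functions by zero to a geometric structure. Then $u\omega$ is constant on the vertices of the graph, so $P>0$.

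By Lemma~\ref{core}, the inequality holds for all graphs if and only if $\lambda(H)=t(H,B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
By Lemma~\ref{core}, it is enough to find a statistic which is at most $\pi$ on all structures and equals $\pi$ on a geometric one. We penalize deviations from a model structure by squares, and then express $\pi$ so that all errors are of second order.

Bailey, Borwein, and Plouffe~\cite{BBP} proved that
\[
\pi=\sum_{j\ge0}\frac1{16^{j}}\left(\frac4{8j+1}-\frac2{8j+4}-\frac1{8j+5}-\frac1{8j+6}\right).
\]
Grouping the terms into blocks of $2L$ gives $\pi=\sum_{i\ge0}\beta^{8i}\rho(\frac1{i+1})$. Here $\rho(u)$ is a rational linear combination of functions $u/(16L(1-u)+au)$ with positive integers $a$, so it has no pole in $[0,1]$. Put
\[
\tau(u)=\frac u{1+u},\qquad F(u)=\sum_{i\ge0}\beta^{8i}\rho\Big(\frac u{1+iu}\Big).
\]
Each derivative of $u/(1+iu)$ is bounded on $[0,1]$ by a polynomial in $i$, so $F$ is smooth on $[0,1]$. Moreover,
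\begin{equation}\label{eq:F}
F(1)=\pi,\qquad F=\rho+\beta^8\,F\circ\tau,\qquad F'=\rho'+\beta^8\tau'\cdot(F'\circ\tau).
\end{equation}

The {\em model} is the geometric structure in which $S(i,j)=1$ exactly when $j=i+1$, with the functions $x(i)=\beta^i$ and $u(i)=1/(i+1)$, and the indicator $z$ of the point $0$. We will introduce finitely many further functions. After rescaling, these may take values in any fixed bounded interval. We will also introduce finitely many {\em penalties}, which are non-negative statistics vanishing on the model. Let $\delta$ be the sum of all penalties.

Now consider an arbitrary structure. The constants in $O(\cdot)$ below do not depend on it. Write $\E_Sf=\E[S(\varphi,\psi)f(\varphi,\psi)]$. Inside $\E_S$, a function $f$ on $\Omega$ stands for $f(\varphi)$, and $f^+$ stands for $f(\psi)$. Call $f$ {\em small} if $\E f^2=O(\delta)$, and {\em $S$-small} if $\E_Sf^2=O(\delta)$. If $f$ is small, then $f$ and $f^+$ are $S$-small.

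Let $d_{\rm out}(\varphi)=\E_\psi S(\varphi,\psi)$, $d_{\rm in}(\psi)=\E_\varphi S(\varphi,\psi)$, and $\gamma=(1-\beta)/\beta$. The first penalties are
\begin{gather*}
\E(d_{\rm out}-\beta^2\gamma x)^2,\qquad \E(d_{\rm in}+\gamma z-\gamma x)^2,\qquad (\E z-1+\beta)^2,\\
\E_S(x^+-\beta x)^2,\qquad \E_S((1+u)u^+-u)^2,\qquad \E\big[z\big((x-1)^2+(u-1)^2\big)\big].
\end{gather*}
So $x^+-\beta x$ and $u^+-\tau(u)$ are $S$-small, and $e=\beta^{-2}d_{\rm out}-d_{\rm in}-\gamma z$ is small.

Let $f=a/b$ be one of the rational functions needed below, where $a,b\in\mathbb Q[u]$ and $b$ has no zero in $[0,1]$. Introduce a function $v$, equal to $1/b(u)$ in the model, and the penalty $\E(1-b(u)v)^2$. The polynomial $\hat f=a(u)v(2-b(u)v)$ satisfies $f(u)-\hat f=f(u)(1-b(u)v)^2$. Hence
\begin{equation}\label{eq:hat}
\E|f(u)-\hat f|=O(\delta).
\end{equation}
As $f(u)-\hat f$ is bounded, it is also small.

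Next let $g$ be $F$ or $F'$. By~\eqref{eq:F}, $g=f_1+f_2\cdot(g\circ\tau)$ with rational functions $f_1,f_2$ and $|f_2|\le\beta^8$. Introduce a function $y$, equal to $g(u)$ in the model, and the penalty $\E_S(y-\hat f_1-\hat f_2y^+)^2$. Since $g$ is Lipschitz, $y-g(u)-f_2(u)(y^+-g(u^+))$ is $S$-small. Put $\Delta=x(y-g(u))$. Multiplying by $x$, we find that $\Delta-\beta^{-1}f_2(u)\Delta^+$ is $S$-small. Therefore
\[
\E[d_{\rm out}\Delta^2]=\E_S\Delta^2\le2\beta^{14}\,\E_S(\Delta^+)^2+O(\delta)=2\beta^{14}\,\E[d_{\rm in}\Delta^2]+O(\delta).
\]
Let $J=\E[x\Delta^2]$. As $\Delta^2=O(x)$, the Cauchy--Schwarz inequality gives $\E[f\Delta^2]=O(\sqrt{\delta J})$ for every small $f$. Up to small functions, $d_{\rm out}=\beta^2\gamma x$ and $d_{\rm in}\le\gamma x$. So
\[
\gamma(\beta^2-2\beta^{14})J=O(\delta+\sqrt{\delta J}),
\]
and $J=O(\delta)$. Thus $x^2(y-g(u))=x\Delta$ is small. It follows that
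\[
\Psi(x,u)=\beta^2x^6F(u)
\]
and its two partial derivatives each differ by a small function from a rational polynomial in the functions of the structure.

Put $c=(x,u)$, $c^*=(\beta x,\tau(u))$ and $c_0=(1,1)$. By~\eqref{eq:F}, we have $\Psi(c_0)=\beta^2\pi$ and $\beta^{-2}\Psi(c)-\Psi(c^*)=x^6\rho(u)$. The definition of $e$ gives
\[
\E[\Psi(c)e]=\E_S[\beta^{-2}\Psi(c)-\Psi(c^+)]-\gamma\,\E[z\Psi(c)].
\]
Use Taylor's formula to compare $\Psi(c^+)$ with $\Psi(c^*)$, and, in the last term, $\Psi(c)$ with $\Psi(c_0)$. The penalties bound the quadratic errors, and we obtain
\begin{align*}
\gamma\beta^2\pi\,\E z={}&\E_S\big[x^6\rho(u)-\nabla\Psi(c^+)\cdot(c^+-c^*)\big]\\
&-\gamma\,\E\big[z\nabla\Psi(c)\cdot(c-c_0)\big]-\E[\Psi(c)e]+O(\delta).
\end{align*}
On the right, replace $\Psi$ and $\nabla\Psi$ by the polynomials found above. They are multiplied by $c^+-c^*$, which is $S$-small, or by $z(c-c_0)$ or $e$, which are small. By the Cauchy--Schwarz inequality, the change is $O(\delta)$. Then replace $\rho(u)$ and $\tau(u)$ by $\hat\rho$ and $\hat\tau$. By~\eqref{eq:hat}, the change is again $O(\delta)$.

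After dividing by $\gamma\beta^2(1-\beta)$, we have a statistic $Y=\pi\theta+O(\delta)$, where $\theta=\E z/(1-\beta)$. Hence
\[
Y(2-\theta)=\pi-\pi(1-\theta)^2+O(\delta)=\pi+O(\delta).
\]
For a large integer $C$, the statistic $P=Y(2-\theta)-C\delta$ is at most $\pi$ on every structure. It equals $\pi$ on the model, where $\delta=0$.
\end{proof}

To prove Lemma~\ref{core}, we pass through a colored problem. Fix a finite set of colors. A {\em colored graph} is a finite or countable triangle-free graph with a proper coloring and positive vertex weights, in which every color class has weight $1$. A {\em pattern} is a finite properly colored triangle-free graph $F$ with at least one vertex. Its density $t(F,G)$ in a colored graph $G$ is defined as before, using color-preserving homomorphisms.

A {\em positive functional} $\Phi$ is a non-empty linear combination of pattern densities with positive rational coefficients. By truncation, its supremum over colored graphs equals its supremum over finite colored graphs with rational weights.

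\begin{claim}\label{uncolor}
From a positive functional $\Phi$ one can compute a triangle-free graph $H$ and a rational number $q>0$ with $\lambda(H)=q\sup\Phi$. Moreover, from a finite colored graph $G$ with rational weights one can compute a triangle-free graph $B$ with $t(H,B)=q\,\Phi(G)$.
\end{claim}

The second ingredient is a positive functional with an infinite maximizer. Suppose that the colors include $\Z_{15}$, with classes $V_v$ for $v\in\Z_{15}$. A {\em frame} is a $15$-cycle $\varphi=(\varphi_v)_{v\in\Z_{15}}$ with $\varphi_v\in V_v$ and $\varphi_v\varphi_{v+1}\in E(G)$. Define
\[
X_v(\varphi)=V_v\cap N(\varphi_{v-1})\cap N(\varphi_{v+1}),\qquad
Y_v(\varphi)=V_v\cap N(\varphi_{v-2})\cap N(\varphi_{v+3}).
\]
Let $b=(2N+2)\beta/(1-\beta)$ and $g(x,y)=(4xy)^N(bx+(2-b)y)$, and put
\[
\omega(\varphi)=(1-\beta)\prod_{v\in\Z_{15}}2w(\varphi_v)\,g\big(w(X_v(\varphi)),w(Y_v(\varphi))\big).
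\]

\begin{claim}\label{ladder}
In every finite colored graph, $\sum_\varphi\omega(\varphi)\le1$, where the sum is over all frames.
\end{claim}

Both claims are proved in Section~\ref{sec:claims}.

\begin{proof}[Proof of Lemma~\ref{core}]
Let $P=\E\,p$, and let $y=(y_1,y_2,\dots)$ list the variables of $p$. To each monomial with a negative coefficient, apply the identity
\[
-y_{i_1}\cdots y_{i_s}=-1+\sum_{j=1}^sy_{i_1}\cdots y_{i_{j-1}}(1-y_{i_j}).
\]
We get a rational $K>0$ and a polynomial $\tilde p(y,\bar y)$ with non-negative rational coefficients such that $\tilde p(y,1-y)=p(y)+K$.

We use the colors $\Z_{15}$ and $d$ further colors with classes $W_1,\dots,W_d$. For frames $\varphi$ and $\psi$, put
\begin{align*}
u_a(\varphi)&=w(N(\varphi_0)\cap W_a),& S(\varphi,\psi)&=\mathbf 1[\varphi_0\psi_8\in E(G)],\\
\bar u_a(\varphi)&=w(N(\varphi_1)\cap W_a),& \bar S(\varphi,\psi)&=\mathbf 1[\varphi_1\psi_8\in E(G)].
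\end{align*}
Since $\varphi_0\varphi_1$ lies in no triangle, $\bar u_a\le1-u_a$ and $\bar S\le1-S$. Substitute these quantities for $y$ and $\bar y$, and let
\[
\Phi_0(G)=\sum_{\varphi^1,\dots,\varphi^k}\omega(\varphi^1)\cdots\omega(\varphi^k)\,\tilde p(y,\bar y).
\]
Expanding this sum gives a non-negative rational combination of densities of properly colored graphs. Those containing a triangle have density zero, so we discard them and only patterns remain.

Let $G$ be finite. If $s=\sum_\varphi\omega(\varphi)$ is positive, then the frames with the measure $\omega/s$ form a structure, and $\Phi_0(G)\le s^k(K+P)$. If $s=0$, then $\Phi_0(G)=0$. As $K+P\ge0$ on all structures, Claim~\ref{ladder} gives $\sup\Phi_0\le K+\sup P$.

Conversely, take a geometric structure. Let $V_v$ consist of the vertices $(v,i)$ for $i\ge0$, where $(v,i)$ has weight $2^{-i-1}$ and lies on {\em level} $i$. Join
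\[
(v,i)\text{ to }(v+1,i),\qquad\text{and}\qquad (v,i)\text{ to }(v+2,j)\text{ and }(v-3,j)\text{ for all }j>i.
\]
These edges form no triangle. Indeed, consider the smallest level met by a triangle. It induces a $15$-cycle, so it does not contain all three vertices. If it contains two, with colors $v$ and $v+1$, then the third color lies in $\{v+2,v-3\}\cap\{v+3,v-2\}=\emptyset$. If it contains one, then the other two colors differ by $0$ or $5$, and no edge joins such colors.

Now join $(8,j)$ to $(0,i)$ if $S(i,j)=1$, and to $(1,i)$ otherwise. Give the vertices of $W_a$ the weights $\frac12,\frac14,\dots$. Join $(0,i)$ to a subset of $W_a$ of weight $u_a(i)$, and join $(1,i)$ to the rest of $W_a$.

The earlier edges join colors at cyclic distance at most $3$, while $8$ has distance $7$ from both $0$ and $1$. So a triangle with a new edge would consist of $(0,i)$, $(1,i)$ and a vertex of $V_8$ or of some $W_a$. There is no such triangle, and we have built a colored graph $G$.

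Its frames are exactly the levels. For level $i$ we have $X_v=\{(v,i)\}$ and $Y_v=\{(v,j):j>i\}$, both of weight $2^{-i-1}$. So this frame has $\omega=(1-\beta)\beta^i$. Also $\bar u_a=1-u_a$ and $\bar S=1-S$. Hence $\Phi_0(G)=K+P$, and $\sup\Phi_0\ge K+\sup_{\rm geo}P$.

Finally, add three more colors. Let $\xi$ be the density of a two-edge path which uses each of them once, and let $\bar\xi$ be the density of an edge between its two end colors. Then $\xi+\bar\xi\le1$, and either summand can equal $1$. So the positive functional $\Phi=\Phi_0\xi+K\bar\xi$ has supremum $\max\{K,\sup\Phi_0\}$. It takes the value $K$ on a graph with one vertex of each color and a single edge. Claim~\ref{uncolor} now gives $H$, $q$, and a graph $B$ with $t(H,B)=qK$, as required.
\end{proof}

\section{Colored graph calculations}\label{sec:claims}

It remains to establish Claims~\ref{uncolor} and~\ref{ladder}. We begin with the inequality for frames.

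\begin{proof}[Proof of Claim~\ref{ladder}]
We allow color classes of arbitrary weight, and prove
\[
\sum_\varphi\omega(\varphi)\le\prod_vw(V_v)^{2N+2}
\]
by induction on the number of vertices. We may assume that there is a frame. Both sides are homogeneous of degree $2N+2$ in the weights of each class, so we may also assume that $w(V_v)=1$ for all $v$.

Choose a frame $\varphi$ which maximizes $\prod_vg(x_v,y_v)$, where $x_v$ and $y_v$ are the weights of $X_v=X_v(\varphi)$ and $Y_v=Y_v(\varphi)$. These two sets are disjoint, because $\varphi_{v-2}\varphi_{v-1}$ is an edge. Let $z_v=1-x_v-y_v$ and $Z=\sum_vz_v$.

There are no edges between $X_v$ and $Y_{v+1}$, since both sets lie in $N(\varphi_{v-1})$. So every frame lies in $\bigcup X_v$, or lies in $\bigcup Y_v$, or has a vertex outside both unions. There are also no edges between $X_v$ and $Y_{v+3}$, since both sets lie in $N(\varphi_{v+1})$. Thus, if a frame $\psi$ lies in $\bigcup Y_v$, then $X_v(\psi)$ and $Y_v(\psi)$ avoid $X_v$, and $\omega(\psi)$ is unchanged when we delete the non-empty set $\bigcup X_v$. Using induction for these frames and the choice of $\varphi$ for the others, we get
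\begin{equation}\label{eq:rec}
\sum_\psi\omega(\psi)\le(1-\beta)\Big(\prod_v2x_v+2^{15}Z\Big)\prod_vg(x_v,y_v)+\prod_v(1-x_v)^{2N+2}.
\end{equation}

Write $x_v=(1+s_v)/2$, where $|s_v|\le1$. Since $y_v\le(1-x_v)(1-z_v)$, we have
\[
g(x_v,y_v)\le(1-z_v)^N(1-s_v^2)^N(1-s_v+bs_v).
\]
As $0<b<1/2$, we also have
\[
(1+s_v)(1-s_v+bs_v)\le1+bs_v\qquad\text{and}\qquad 1-s_v+bs_v\le4(1+bs_v).
\]
So the first summand in~\eqref{eq:rec} is at most
\[
(1-\beta)\exp(-NZ)(1+8^{15}Z)\prod_v(1-s_v^2)^N(1+bs_v),
\]
and here $\exp(-NZ)(1+8^{15}Z)\le1$. Let $s$ be the mean of the $s_v$. By the AM--GM inequality, it suffices to show that
\begin{equation}\label{eq:one}
(1-\beta)(1-s^2)^{15N}(1+bs)^{15}+\Big(\frac{1-s}2\Big)^L\le1\qquad\text{for }|s|\le1.
\end{equation}

If $|s|\ge1/2$, the first term is at most $2^{16}(3/4)^{15N-1}(1+s)\le(1+s)/2$, and the second is at most $(1-s)/2$.

For $|s|\le1/2$, let $f(s)=(1-\beta)(1+bs)^{15}+\beta(1-s)^L$. Then $f(0)=1$, and $f'(0)=0$ by the choice of $b$. Further, $f''(s)\le210\cdot2^{13}b^2+L^2(3/4)^L\le1$, so $f(s)\le1+s^2/2$. The left side of~\eqref{eq:one} is at most
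\[
f(s)-s^2(1-\beta)(1+bs)^{15}\le f(s)-s^2/2\le1.\qedhere
\]
\end{proof}

For Claim~\ref{uncolor}, we build a template $T$ whose triangles all lie in one clique $Q$. Many cloned vertices in $H$ force an optimal graph to follow the template, but leave it free to place any colored graph over $Q$. A further part of $H$ then evaluates $\Phi$ on that colored graph.

\begin{proof}[Proof of Claim~\ref{uncolor}]
Let $m$ be the number of colors. After scaling $\Phi$ and repeating terms, we may write $\Phi=\sum_{j\in\Z_k}t(F_j,\cdot)$ with $k\ge2$. Let $D$ be the disjoint union of the $F_j$, with vertex set $\{0,\dots,d-1\}$; so $d\ge2$. Isolated vertices do not change densities, so we regard each $F_j$ as a spanning subgraph of $D$. Let $\Lambda=\sup\Phi$. Evaluating $\Phi$ on $D$, with a vertex added for each missing color and uniform weights in each class, gives $\Lambda\ge d^{-d}$.

\medskip\noindent{\em The template.}
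Take a clique $Q$ whose vertices are the colors, disjoint copies $D_1,\dots,D_{k-1}$ of $D$, and a cycle with vertices $\sigma_i$ for $i\in\Z_{2dk}$. For $u\in V(D)$, let $y(0,u)\in Q$ be the color of $u$. For $s\ne0$, let $y(s,u)$ be the copy of $u$ in $D_s$. Join $\sigma_{2(ds+u)}$ to $y(s,u)$ for all $s\in\Z_k$ and all $u$. We call the independent sets
\[
J_u=\{y(s,u):s\in\Z_k\}\qquad\text{and}\qquad J'_i=\{\sigma_j:j\equiv i\bmod 2d\}
\]
{\em lists}. For each list $J$, add two vertices $p_J$ and $p'_J$ with neighborhood $J$. All triangles of the resulting graph $\Gamma_0$ lie in $Q$.

Fix a connected triangle-free graph $M$ with $\chi(M)>m$. Attach leaves to the vertices of $\Gamma_0$ so that their degrees become distinct and exceed the maximum degree of $M$. Then add $\ell$ disjoint copies of $M$, where $\ell$ is chosen below, and call the result $\Gamma$. It has no isolated vertices, and its automorphisms fix $\Gamma_0$ pointwise.

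We extend $\Gamma$ to $T$ as follows. For each $v\in V(\Gamma)$, add a vertex $\bar v$ adjacent to $v$. We call $v$ and $\bar v$ {\em literals}, and each is the {\em partner} of the other. For each independent set $I$ of $\Gamma$, including the empty set, add a vertex $a_I$ adjacent to $v$ for $v\in I$ and to $\bar v$ for $v\notin I$. Let $\mathcal A$ be the set of these vertices. Finally, add a vertex $z$ with neighborhood $\mathcal A$.

Let $R$ be obtained from $T$ by deleting the edges inside $Q$. We verify four properties.
\begin{enumerate}[(T1)]
\item Every triangle of $T$ lies in $Q$.
\item Two vertices which are equal or non-adjacent in $T$ have a common neighbor in $R$.
\item Any two distinct vertices are joined in $R$ by a walk of length three.
\item If $\ell$ is large, the homomorphisms from $R$ to $T$ are exactly the automorphisms of $T$ induced by automorphisms of $\Gamma$.
\end{enumerate}

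Property (T1) holds because the added vertices have independent neighborhoods.

For (T2), two equal or non-adjacent literals are both adjacent to $a_I$, where $I$ consists of the unbarred ones among them. Two vertices of $\mathcal A$ share the neighbor $z$. If a literal is not adjacent to $a_I$, then its partner is. The vertex $z$ shares a neighbor in $\mathcal A$ with itself and with every literal.

Property (T3) is clear for vertices adjacent in $R$. For other pairs, by (T2), it suffices that one vertex has a neighbor in $R$ which is not adjacent in $T$ to the other. For two literals, take the partner of one of them, choosing an unbarred literal if there is one. For two vertices of $\mathcal A$, take a literal which distinguishes them. For $a_I$ and a literal, take $z$. For $z$ and a literal, take the partner of the literal.

For (T4), let $\psi:R\to T$ be a homomorphism, and let $X=\psi^{-1}(Q)$. If two distinct vertices have the same image, then every walk of length three between them is mapped onto a triangle, so it lies in $X$. By (T3), $\psi$ is injective outside $X$.

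Choose $\eta>0$, independent of $\ell$, such that each component of $\Gamma$ has at most $1/\eta$ independent sets. For a uniformly random independent set $I$, each event $v\in I$ has probability between $\eta$ and $1-\eta$. These events are independent for vertices from different components.

Each copy of $M$ has a vertex $v\notin X$, since $\chi(M)>m$. If $\psi(a_I)=\psi(a_{I'})$, then $I$ and $I'$ agree at $v$, as otherwise a walk of length three from $a_I$ to $a_{I'}$ passes through $v$. So each vertex of $Q$ has at most $(1-\eta)^\ell|\mathcal A|$ preimages in $\mathcal A$, and $\psi(z)$ has degree at least $(1-m(1-\eta)^\ell)|\mathcal A|$. Every vertex other than $z$ has degree at most $(1-\eta)|\mathcal A|+v(\Gamma)+1$. As $|\mathcal A|\ge2^\ell$ and $v(\Gamma)$ is linear in $\ell$, we can compute an $\ell$ which forces $\psi(z)=z$.

Then $\psi(\mathcal A)\subseteq\mathcal A$. So $\mathcal A$ avoids $X$, and $\psi$ permutes $\mathcal A$. The images of $v$ and $\bar v$ are adjacent, each has a neighbor in $\mathcal A$, and their neighborhoods cover $\mathcal A$. Hence they are literals, and since $a_\emptyset$ is covered, they are partners. It follows that $\psi$ maps $N(v)\cap\mathcal A$ onto $N(\psi(v))\cap\mathcal A$.

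Since $\Gamma$ has no isolated vertices, the unbarred literals are precisely those adjacent to fewer than half of the vertices of $\mathcal A$. They have distinct neighborhoods in $\mathcal A$, and two of them are adjacent in $\Gamma$ exactly when these neighborhoods are disjoint. So $\psi$ restricts to an automorphism of $\Gamma$, and $\psi(a_I)=a_{\psi(I)}$. This proves (T4).

\medskip\noindent{\em The graph $H$.}
Add to $R$ a cycle with vertices $s_i$ for $i\in\Z_{2dk}$, and disjoint copies of the graphs $F_j$ with vertices $(j,u)$. Join $(j,u)$ to $s_{2(dj+u)}$. Assign the list $J'_i$ to $s_i$ and the list $J_u$ to $(j,u)$. Join every new vertex with list $J$ to $p_J$, $p'_J$ and $a_J$. Call this graph $H_0$, and let $h_0=v(H_0)$.

The vertices $p_J,p'_J,a_J$ are fixed by the maps in (T4), and their common neighborhood in $T$ is $J$. So a homomorphism from $H_0$ to $T$ sends every new vertex into its list. On the new vertices it must therefore have the form
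\[
s_i\mapsto\sigma_{i+2de},\qquad (j,u)\mapsto y(j+e,u)
\]
for some $e\in\Z_k$. Conversely, each $e$ combines with each of the $\alpha=|\Aut(\Gamma)|$ maps in (T4) to give a homomorphism. The edges it sends into $Q$ are exactly those of $F_{-e}$. The number $n_i$ of preimages of a vertex $i\in V(T)$ is the same for all these homomorphisms, and $\sum_in_i=h_0$.

Let $\tau=v(T)$ and $\nu=h_0\tau^{h_0}d^d$. Obtain $H$ from $H_0$ by adding, for each $i\in V(T)$, exactly $\nu$ vertices with neighborhood $N_R(i)$. By (T1) and (T3), the only common neighbor of $N_R(i)$ in $T$ is $i$. So each homomorphism from $H_0$ to $T$ extends uniquely to $H$, and then $i$ has $\nu+n_i$ preimages.

Let $\mu$ be the maximum of $\prod_ix_i^{\nu+n_i}$ over non-negative $x_i$ with sum $1$. It is attained when $x_i$ is proportional to $\nu+n_i$, so it is rational. Put $q=\alpha\mu$.

\medskip\noindent{\em The lower bound.}
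Let $G$ be a finite colored graph with rational weights, and give $T$ the optimal weights $x_i$. Replace each $i\in Q$ by the corresponding color class of $G$, with its weights multiplied by $x_i$. Use the edges of $G$ between these classes, and a complete bipartite graph for each edge of $R$. The result is triangle-free by (T1). By our description of the homomorphisms to $T$, the density of $H$ in it is
\[
\alpha\mu\sum_{e\in\Z_k}t(F_{-e},G)=q\,\Phi(G).
\]
Its weights are rational, so a suitable blow-up is the required graph $B$. Thus $\lambda(H)\ge q\Lambda>0$. In particular, $H$ is triangle-free.

\medskip\noindent{\em The upper bound.}
Let $G$ be a finite weighted triangle-free graph with $t(H,G)>0$. For a homomorphism $\varphi:R\to G$, let $U_i(\varphi)$ be the common neighborhood of $\varphi(N_R(i))$. Choose $\varphi$ to maximize $\prod_ix_i$, where now $x_i=w(U_i(\varphi))$. All $x_i$ are positive.

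The sets $U_i=U_i(\varphi)$ are disjoint by (T3). Let $\zeta=1-\sum_ix_i$. By (T2), sending $U_i$ to $i$ is a homomorphism from $G[\bigcup U_i]$ to $T$. After normalizing weights, the sets $U_i$ with $i\in Q$ induce a colored graph. Hence the homomorphisms from $H_0$ into $G[\bigcup U_i]$ have total weight at most $\alpha\Lambda\prod_ix_i^{n_i}$. The other homomorphisms from $H_0$ to $G$ have total weight at most $h_0\zeta$. By the choice of $\varphi$,
\[
t(H,G)\le\Big(\prod_ix_i\Big)^\nu\, t(H_0,G)\le\alpha\Lambda\prod_ix_i^{\nu+n_i}+h_0\zeta\prod_ix_i^\nu.
\]
The first product on the right is at most $(1-\zeta)^\nu\mu$. The second is at most $(1-\zeta)^\nu\tau^{-\tau\nu}\le(1-\zeta)^\nu\tau^{h_0}\mu$, since uniform weights show that $\mu\ge\tau^{-\tau\nu-h_0}$. Using $\Lambda\ge d^{-d}$ and the choice of $\nu$, we conclude that
\[
t(H,G)\le q\Lambda(1-\zeta)^\nu(1+\nu\zeta)\le q\Lambda.\qedhere
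\]
\end{proof}

\end{document}
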